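\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\rk}{rk}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{ques}[prop]{Question}
\newtheorem{defi}[prop]{Definition}
\newtheorem{prob}[prop]{Problem}

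\title{Prym varieties are weak Fano visitors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a cover of smooth projective curves of degree two or three, other than a double cover of an elliptic curve. We embed the derived category of its Prym variety into the derived category of a smooth projective variety with nef and big anticanonical bundle. This solves the weak Fano visitor problem for general principally polarized abelian fourfolds and fivefolds.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A variety with positive anticanonical bundle can carry, inside its derived category, the derived category of a variety of a very different nature. The first example was the hyperelliptic curve inside an intersection of two quadrics \cite{BO}. A smooth projective variety $Y$ is called a \emph{Fano visitor} if $D^b(Y)$ admits a fully faithful functor to $D^b(X)$ for a smooth Fano variety $X$. Bondal asked whether every $Y$ has this property (cf. \cite{BBF}). Kiem, Kim, Lee and Lee proved it for complete intersections \cite{KKLL}. They also proposed the following version of the problem, where a smooth projective variety $X$ is called \emph{weak Fano} if $-K_X$ is nef and big.

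\begin{ques}\label{q1.1} \emph{(Weak Fano visitor problem \cite[\S5]{KKLL})}\\
Given a smooth projective variety $Y$, can one find a weak Fano variety $X$ and a fully faithful functor $D^b(Y)\to D^b(X)$?
\end{ques}

In that case we say that $Y$ is a \emph{weak Fano visitor} and that $X$ is a \emph{weak Fano host} of $Y$.

Besides complete intersections, the known Fano visitors include curves \cite{Nar, FK}, general Enriques surfaces \cite{Kuz, Tufo} and varieties of lines on cubic hypersurfaces \cite{BFR}. Aravena \cite{Ara} found hosts for $K3$ surfaces of Picard number one, which are Fano or weak Fano according to the genus. For abelian varieties, Kiem and Lee \cite{KL} constructed orbifold hosts of Jacobians. Lee and Moon \cite{LM} proved that Jacobians, and hence all principally polarized abelian varieties of dimension at most three, are Fano visitors.

Every abelian variety is an isogeny factor of a Jacobian, but this does not help, because the derived category of an abelian variety has no nontrivial semiorthogonal decomposition. In this paper we treat the next class after Jacobians. For a finite morphism $p:D\to C$ of smooth connected projective curves, the \emph{Prym variety} $\Prym(p)$ is the identity component of the kernel of the norm map $\Nm:\Pic^0(D)\to\Pic^0(C)$.

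\begin{theo}\label{t1.2}
Let $p:D\to C$ be a possibly ramified cover of degree $2$ or $3$. If the degree is $2$, assume that the genus of $C$ is not $1$. Then $\Prym(p)$ is a weak Fano visitor.
\end{theo}

The cover need not be general or Galois. By Wirtinger's theorem, a general principally polarized abelian variety of dimension $d\le 5$ is the Prym variety of an \'etale double cover of a smooth curve of genus $d+1$ (cf. \cite{Bea}). By Mumford's theorem, the intermediate Jacobian of a smooth cubic threefold is the Prym variety of an \'etale double cover of a smooth plane quintic \cite[Appendix C]{CG}. This gives the following.

\begin{coro}\label{c1.3}
A general principally polarized abelian variety of dimension $4$ or $5$ is a weak Fano visitor. So is the intermediate Jacobian of every smooth cubic threefold.
\end{coro}

A very general principally polarized abelian variety of dimension $4$ or $5$ is not isogenous to a product of Jacobians. As far as we know, no weak Fano host of an abelian variety with this property was known before. We do not settle Bondal's question, even for Prym varieties: our construction yields nef and big anticanonical bundles, not ample ones (cf. \S\ref{s5}).

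Our host is a moduli space of pairs $F\subset p_*E$ with fixed determinants, where $E$ is a bundle of rank two on $D$ and $F$ has rank $\deg p$. Stability depends on a parameter $t$. At $t=0$ the pair can split as
$$p_*N\subset p_*(N\oplus N').$$
Fixing $\det F$ then fixes $\Nm(N)$, so the Prym variety occurs as the center of a flip. As $t$ moves from $0$ to the value which corresponds to the anticanonical class, the moduli spaces stay smooth and their derived categories can only grow. The last one is weak Fano.

Several ideas are borrowed. The flips are modeled on those of Thaddeus \cite{Tha} and on those for holomorphic triples on a single curve \cite{BGG}. Flips were used to produce hosts in \cite{BFR, LM, Ara}. For quivers, the relation between the anticanonical class and the antisymmetrized Euler form is exploited in \cite{FRS}. Our proof of nefness is an elementary form of the positivity lemma of Bayer and Macr\`i \cite{BM}.

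\medskip
\noindent\textbf{Notation}. We work over $\CC$. We write $D^b(X)$ for the bounded derived category of coherent sheaves on $X$, and $\PP W$ for the bundle of lines in a vector bundle $W$. The cover $p:D\to C$ is fixed and has degree $e\in\{2,3\}$. The genera of $C$ and $D$ are $g$ and $h$, and $\gamma=g-1$.

\section{Preliminaries}\label{s2}

This section records the results we quote and introduces the category in which we work.

\subsection{Standard flips}\label{s2.1}

Let $W^+,W^-$ be vector bundles of ranks $a^+,a^-\ge 2$ on a smooth projective scheme $Z$. Let $M^\pm$ be smooth projective schemes containing $P^\pm=\PP W^\pm$ with normal bundles $W^\mp\otimes\cO(-1)$. These schemes may be disconnected. We say that $M^+$ and $M^-$ are related by a \emph{standard flip with center $Z$} if the blowups of $M^\pm$ along $P^\pm$ are isomorphic, by an isomorphism which is the identity on the exceptional divisor $P^+\times_ZP^-$. A standard flip is an isomorphism in codimension one, so it matches the connected components of $M^+$ with those of $M^-$.

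\begin{theo}\label{t2.1} \cite{BO}, \cite[Theorem A]{BFR}
If $a^+\ge a^-$, pullback and pushforward through the common blowup give a fully faithful functor $D^b(M^-)\to D^b(M^+)$. If $a^+>a^-$, pullback to $P^+$ followed by pushforward gives a fully faithful functor $D^b(Z)\to D^b(M^+)$.
\end{theo}

\subsection{Big divisors}\label{s2.2}

The sum of an ample class and a pseudoeffective class is big. We test pseudoeffectivity by the following form of the duality with movable curves.

\begin{theo}\label{t2.2} \cite{BDPP}
Let $U$ be a dense open subset of a smooth projective variety. A $\QQ$-divisor class is pseudoeffective if it has nonnegative degree on every irreducible curve which meets $U$.
\end{theo}

\subsection{Triples}\label{s2.3}

A \emph{triple} $T=(F,E,u)$ consists of a coherent sheaf $F$ on $C$, a coherent sheaf $E$ on $D$ and a homomorphism $u:F\to p_*E$. We usually drop $u$ from the notation. Triples form an abelian category. The \emph{class} of $T$ is
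$$(f,r,x,y)=(\rk F,\ \rk E,\ \chi(F),\ \chi(E))\in\ZZ^4 .$$
The class of $T'$ is written $(f',r',x',y')$, and so on. We evaluate linear functions on $\QQ^4$ at triples through their classes.

The exact functors $T\mapsto F$ and $T\mapsto E$ have the exact left adjoints $F\mapsto (F,p^*F)$ and $E\mapsto(0,E)$. Hence the resolution
$$0\lra (0,p^*F)\lra (F,p^*F)\oplus(0,E)\lra T\lra 0$$
gives a long exact sequence
\begin{equation}\label{e2.1}
\cdots\to \Ext^i(T,T')\to \Ext^i(F,F')\oplus\Ext^i(E,E')\to \Ext^i(F,p_*E')\to\cdots .
\end{equation}
So $\Ext^i(T,T')=0$ for $i\ge3$, and $\Ext^2(T,T')$ is a quotient of $\Ext^1(F,p_*E')$. By Riemann--Roch, the Euler form is
\begin{equation}\label{e2.2}
\begin{split}
\chi(T,T')={}&(fx'-f'x-ff'\gamma)+(ry'-r'y-rr'(h-1))\\
&-(fy'-er'x-efr'\gamma).
\end{split}
\end{equation}

Put $K=\CC(C)$ and $L=\CC(D)$, and denote generic fibers by a subscript $\xi$. A generically surjective map of sheaves on a curve is surjective on $H^1$. Thus \eqref{e2.1} implies the following.

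\begin{lemm}\label{l2.3}
Suppose that $F$ and $E$ are locally free and that the map
$$\Hom_K(F_\xi,F'_\xi)\oplus\Hom_L(E_\xi,E'_\xi)\lra\Hom_K(F_\xi,E'_\xi),\qquad(\alpha,\beta)\mapsto u'\alpha-\beta u,$$
is surjective. Then $\Ext^2(T,T')=0$.
\end{lemm}

\subsection{Stability}\label{s2.4}

Let $\sigma=\alpha f+\beta r-ax-by$ with rational coefficients and $a,b>0$.

\begin{defi}\label{d2.4}
A triple $T$ is \emph{$\sigma$-semistable} if $\sigma(T)=0$ and $\sigma(T')\ge0$ for all subtriples $T'$. A nonzero semistable triple is \emph{$\sigma$-stable} if the inequality is strict whenever $0\ne T'\ne T$.
\end{defi}

The semistable triples form an abelian category closed under extensions, whose simple objects are the stable triples.

For $k$ sufficiently divisible, choose bundles $A,B$ on $C$ of ranks $ka,kb$ and degrees $-k\alpha,-k\beta/e$. The triple $R=(A^\vee,p^*A^\vee)\oplus(0,p^*B^\vee)$ is a projective generator locally on $C$. So the functor
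$$V(T)=\sHom(R,T)=(F\otimes A)\oplus(p_*E\otimes B)$$
identifies triples with coherent modules over the coherent $\cO_C$-algebra $\sHom(R,R)$. Since $\chi(V(T))=-k\sigma(T)$, Definition \ref{d2.4} is Simpson's stability for these modules. His construction \cite[\S4]{Sim} produces projective moduli spaces when the algebra is coherent (cf. \cite[\S1]{Yos}), and we obtain the following.

\begin{theo}\label{t2.5}
The $\sigma$-semistable triples of a given class have a projective coarse moduli space $M$. Suppose that they are all stable and that $r$ and $y$ are coprime. Then there is a universal triple $\cT=(\cF,\cE)$ over $M$. Moreover, some tensor product of integral powers of the line bundles $\det R\Gamma(C,V(\cT)(m))$, of weight zero under scalar automorphisms of $\cT$, is ample.
\end{theo}

Here the universal triple comes from the usual descent argument \cite[\S4.6]{HL}, and the ample bundle is the one given by geometric invariant theory. As for any moduli space of modules, the tangent space at a stable triple $T$ is $\Ext^1(T,T)$, and the obstructions lie in $\Ext^2(T,T)$.

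\section{Moduli spaces of triples}\label{s3}

In this section we construct a sequence of smooth projective moduli spaces connected by standard flips.

\subsection{Construction}\label{s3.1}

Fix an integer $n$ prime to $6$ and sufficiently large in terms of $p$. Put
$$v=(e,2,0,n),\qquad \varepsilon=\frac1{100n}.$$
For $t\in\QQ$, the linear functions
$$\theta_t=(n-t)r-\frac{n-2t}{e}f-y\qquad\text{and}\qquad\sigma_t=\theta_t-\varepsilon x$$
vanish at $v$. We write $t$-(semi)stable for $\sigma_t$-(semi)stable. Let $\kappa(w)=\chi(w,v)-\chi(v,w)$. From \eqref{e2.2} we get
\begin{equation}\label{e3.1}
\kappa=(2n-e^2\gamma)r-(n-2e\gamma)f-(4-e)y=(4-e)\theta_\tau,
\end{equation}
where
$$\tau=2\gamma\quad\text{if }e=2,\qquad\qquad \tau=9\gamma-n\quad\text{if }e=3 .$$
From now on $t$ is a rational number in the interval
$$I=\left[\min(0,\tau)-\tfrac12,\ \max(0,\tau)+\tfrac12\right]\subset[-2n,\,2g+1].$$
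In particular $(n-2t)/e>1$.

\begin{lemm}\label{l3.1}
Let $T=(F,E,u)$ be $t$-semistable of class $v$.
\begin{enumerate}
\item $E$ is locally free, and its line subbundles have $\chi\le 3n$.
\item $u$ is injective, and every subtriple $T'$ has $x'\le 8n$ and $y'\le 8n$.
\item Every subtriple $T'$ has $\theta_t(T')\ge-1/25$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Apply semistability to $(0,E')$, where $E'$ is the torsion of $E$ or a line subbundle.

(2) A line bundle on $D$ with $\chi\le3n$ has $h^0\le4n$. As $\chi(E)>0$, there is a line subbundle of $E$ of nonnegative degree, and its quotient has $\chi\le n+h-1\le3n$. Hence $h^0(E)\le8n$, so all subsheaves of $E$ and of $p_*E$ have $\chi\le8n$. In particular $\chi(\ker u)=-\chi(u(F))\ge-8n$. If $\ker u$ had positive rank, we would have $\sigma_t(\ker u,0)<-1+8n\varepsilon<0$. A nonzero torsion kernel also gives a negative value. Therefore $u$ is injective, and the bounds follow.

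(3) If $r'=0$, then $T'=0$. If $r'=2$, then
\begin{equation}\label{e3.2}
\theta_t(T')=\frac{n-2t}{e}(e-f')+(n-y')\ge0 .
\end{equation}
Let $r'=1$ and let $N$ be the saturation of $E'$. Replacing $T'$ by $(F\cap p_*N,N)$ does not increase $\theta_t$. If now $\theta_t(T')<0$, then $\chi(N)>t\ge-2n$, so $h^0(E/N)\le4n$. Since $F/F'\subset p_*(E/N)$, we get $x'=-\chi(F/F')\ge-4n$. Semistability gives $\theta_t(T')\ge\varepsilon x'\ge-1/25$.
\end{proof}

We call $(F,N,u)$ a \emph{line triple} if $N$ is a line bundle and $u$ is injective. Suppose that $T$ in Lemma \ref{l3.1} contains a line triple $T_1$ with $f_1\ge2$. Then (3) gives $y_1\le n-t-2(n-2t)/e+1$, and so
\begin{equation}\label{e3.3}
y_1\le \frac n3+2g+2 .
\end{equation}

\subsection{Smoothness}\label{s3.2}

\begin{prop}\label{p3.2}
If $T$ is $t$-semistable of class $v$, then $\Ext^2(T,T)=0$.
\end{prop}
\begin{proof}
Suppose first that $F_1=F\cap p_*N_1$ has rank $f_1\ge2$ for some line subbundle $N_1\subset E$. Then $T_1=(F_1,N_1)$ and $T_2=T/T_1=(F_2,N_2)$ are line triples, and $f_2=e-f_1\le1$. It suffices to prove that $\Ext^2(T_i,T_j)=0$ for all $i,j$.

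Since $f_2\le1$, the restriction $\Hom_L(N_{2,\xi},N_{j,\xi})\to\Hom_K(F_{2,\xi},N_{j,\xi})$ is surjective. Lemma \ref{l2.3} gives $\Ext^2(T_2,T_j)=0$ for $j=1,2$.

The $K$-vector space $Q=N_{1,\xi}/F_{1,\xi}$ has dimension at most one. If $Q\ne0$, the map $\End_L(N_{1,\xi})\to\Hom_K(N_{1,\xi},Q)$ is injective, hence bijective because both sides have dimension $e$. So $\End_L(N_{1,\xi})\to\Hom_K(F_{1,\xi},Q)$ is always surjective, and Lemma \ref{l2.3} gives $\Ext^2(T_1,T_1)=0$.

The group $\Ext^2(T_1,T_2)$ is a quotient of $\Ext^1(F_1,p_*N_2)$, hence of
$$\Ext^1(p_*N_1,p_*N_2)=H^1\bigl(D,(p^*p_*N_1)^\vee\otimes N_2\bigr).$$
This vanishes once $\deg N_2-\deg N_1$ exceeds a constant depending only on $p$. Indeed, after twisting both $N_i$ by a line bundle from $C$ we may assume $0\le\deg N_1<e$, and then the bundles $p^*p_*N_1$ form a bounded family. By \eqref{e3.3}, $\deg N_2-\deg N_1\ge n/3-4g-4$, which is large. This finishes the first case.

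In the remaining case, every $L$-line of $E_\xi$ meets $F_\xi$ in dimension at most one. Write $\bar F=F_\xi\otimes_K\bar K$ and $E_\xi\otimes_K\bar K=E_1\oplus\cdots\oplus E_e$, with one two-dimensional summand for each embedding of $L$ in $\bar K$ over $K$. The components $u_i:\bar F\to E_i$ of $u$ are surjective, because $F_\xi$ spans $E_\xi$ over $L$.

We claim that the kernels $Z_i$ of the $u_i$ are linearly independent. For $e=2$ they are zero. For $e=3$ they are lines, and they are not all equal because $u$ is injective. Their sum is Galois invariant, so it is defined over $K$. If it were a plane, its image under each $u_i$ would be a line. It would then come from a $K$-plane in $F_\xi$ contained in an $L$-line, which we have excluded. This proves the claim.

Given linear maps $w_i:\bar F\to E_i$, we can therefore find $\alpha\in\End(\bar F)$ with $u_i\alpha=w_i$ on $Z_i$ for all $i$. Then $u_i\alpha-w_i=\beta_iu_i$ for some $\beta_i\in\End(E_i)$. So the map in Lemma \ref{l2.3} is surjective over $\bar K$, hence over $K$.
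\end{proof}

\subsection{Wall crossing}\label{s3.3}

We call $t\in I$ a \emph{wall} if some $t$-semistable triple of class $v$ is not $t$-stable.

\begin{lemm}\label{l3.3}
\begin{enumerate}
\item There are finitely many walls, and each is within $1/4$ of an integer.
\item Each wall $t$ determines classes $v_1,v_2$ with $v_1+v_2=v$, $r_1=r_2=1$ and $f_1\ge2$, having the following properties. All line triples of class $v_1$ or $v_2$ are $t$-stable. The strictly $t$-semistable triples of class $v$ are the extensions, in either order, of a line triple of class $v_1$ and a line triple of class $v_2$.
\item $t=0$ is a wall. Its line triples are $(p_*N,N)$ with $\chi(N)=0$, and $(0,N')$ with $\chi(N')=n$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $T$ be $t$-semistable of class $v$, and let $T'$ be a proper nonzero subtriple with $\sigma_t(T')=0$. Suppose $r'=2$. Then \eqref{e3.2} gives $\sigma_t(T')>0$, because $\varepsilon x'<1$ if $f'<e$, while $x'\le0$ and $(x',y')\ne(0,n)$ if $f'=e$. Hence $r'=1$.

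The triple $T'\oplus T/T'$ is $t$-semistable of class $v$. By Lemma \ref{l3.1} its summands are line triples. Call them $T_1,T_2$, with $f_1\ge f_2$. The same lemma gives $|x_1|=|x_2|\le8n$ and $y_i\le3n$. We now solve $\sigma_t(T_1)=0$.
\begin{itemize}
\item If $e=2$ and $f_1=1$, then $n/2-y_1=\varepsilon x_1$. This is impossible since $n$ is odd.
\item If $f_1=e$, then $x_1=x_2=0$ and $t=y_1\ge0$. For $e=3$, the only such $t$ in $I$ is $0$.
\item If $e=3$ and $f_1=2$, then $t=3y_1-n+3\varepsilon x_1$ with $|3\varepsilon x_1|<1/4$. So $t$ determines $x_1$ and $y_1$, and $t\ne0$ since $3\nmid n$.
\end{itemize}
This proves (1) and the uniqueness of $v_1,v_2$.

Conversely, let $T_i$ be any line triple with $\sigma_t(T_i)=0$, $x_i\ge-8n$ and $y_i\le3n$. A proper nonzero subtriple $T'$ has $r'=1$ and $x'\le4n$. Therefore
$$\sigma_t(T')=\frac{n-2t}{e}(f_i-f')+(y_i-y')+\varepsilon(x_i-x')>0,$$
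since $x'\le x_i$ if $f'=f_i$, and $\varepsilon(x_i-x')>-1$ in any case. So $T_i$ is $t$-stable, which gives (2). The triples in (3) satisfy these conditions at $t=0$. They are the only line triples of their classes, because a subsheaf of $p_*N$ with the same rank and Euler characteristic equals $p_*N$.
\end{proof}

Let $T$ be of class $v$ and semistable for some $t_0\in I$. As $T'$ runs over the proper nonzero subtriples, the affine functions $t\mapsto\sigma_t(T')$ have finitely many slopes. Their values at $t_0$ are nonnegative and lie in a discrete subgroup of $\QQ$. So their minimum is the minimum of finitely many of them. It follows that stability is constant on each \emph{chamber}, that is, on each component of the complement of the walls. It also follows that $T$ is stable in a chamber adjacent to a wall $t_0$ if and only if it is $t_0$-semistable and every proper nonzero $T'$ with $\sigma_{t_0}(T')=0$ has $\sigma_t(T')>0$ in that chamber.

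For $t$ in a chamber, let $M_t$ be the moduli space of $t$-stable triples of class $v$. By Theorem \ref{t2.5} and Proposition \ref{p3.2}, it is smooth and projective and has a universal triple.

Fix a wall. Let $Z_i$ be the moduli space of line triples of class $v_i$, and put $Z=Z_1\times Z_2$. Each $Z_i$ is a relative Quot scheme over a component of $\Pic(D)$, so it is projective and has a universal triple $\cT_i$. The function $\sigma_t(v_1)$ has slope $2f_1/e-1>0$ in $t$. Let $M^+$ and $M^-$ be the moduli spaces in the adjacent chambers where it is positive and negative, respectively.

\begin{prop}\label{p3.4}
The scheme $Z$ is smooth, and $M^+$ and $M^-$ are related by a standard flip with center $Z$. The fibers of $W^+$ and $W^-$ at $(T_1,T_2)$ are $\Ext^1(T_2,T_1)$ and $\Ext^1(T_1,T_2)$, and $a^+-a^-=\kappa(v_1)$.
\end{prop}
\begin{proof}
Proposition \ref{p3.2}, applied to $T_1\oplus T_2$, shows that $\Ext^2(T_i,T_j)=0$ for all $i,j$. In particular $Z$ is smooth. There are no nonzero maps between $T_1$ and $T_2$, since they are stable and not isomorphic. So the groups $\Ext^1$ form vector bundles $W^\pm$ on $Z$, and
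$$a^+-a^-=\chi(v_1,v_2)-\chi(v_2,v_1)=\kappa(v_1).$$
Using $x_1+x_2=0$ and $f_1+f_2=e$ in \eqref{e2.2}, we find
$$a^+=y_2+(f_2-1)y_1+O(1),\qquad a^-=y_1+(f_1-1)y_2+O(1),$$
where the error terms are bounded in terms of $g$ and $h$. By \eqref{e3.3}, both ranks are at least $n/3+O(1)$, so they are at least $2$.

By Lemma \ref{l3.3} and the discussion above, the points of $M^+$ which are not in $M^-$ are exactly the nonsplit extensions $0\to T_1\to T\to T_2\to0$. The universal extension
$$0\lra\cT_1\otimes\cO(1)\lra\cT\lra\cT_2\lra0$$
identifies $P^+=\PP W^+$ with the scheme of points of $M^+$ equipped with a subtriple of class $v_1$. Such a subtriple is unique, and $\Hom(T_1,T_2)=0$. So the proper map $P^+\to M^+$ is injective and unramified, hence a closed embedding. The subtriple $T_1$ extends to a first order deformation of $T$ exactly when that deformation lies in the kernel of
$$\Ext^1(T,T)\lra\Ext^1(T_1,T_2).$$
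This map is surjective by the vanishing of the groups $\Ext^2(T_i,T_j)$. Hence the normal bundle of $P^+$ is $W^-\otimes\cO(-1)$. The same arguments apply to $P^-=\PP W^-\subset M^-$, and $M^+\setminus P^+=M^-\setminus P^-$.

To compare the blowups $\widetilde M^\pm$ along $P^\pm$, we use an elementary modification as in \cite[\S3]{Tha}. Pull the universal triple back to $\widetilde M^+$, and take the kernel of its surjection onto the quotient of class $v_2$ along the exceptional divisor $P^+\times_ZP^-$. The result is a flat family. At a point of the exceptional divisor its fiber is an extension $0\to T_2\to T'\to T_1\to0$, whose class spans the corresponding normal direction in $\Ext^1(T_1,T_2)$. So the family defines a morphism $\widetilde M^+\to M^-$, which is the projection to $P^-$ on the exceptional divisor. Thus $\widetilde M^+\to M^+\times M^-$ is injective, and $\widetilde M^+$ is the normalization of the closure of the graph of $M^+\dashrightarrow M^-$. By symmetry so is $\widetilde M^-$.
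\end{proof}

\section{Weak Fano hosts of Prym varieties}\label{s4}

We now prove Theorem \ref{t1.2} in the following more precise form.

\begin{theo}\label{t4.1} \emph{(Main Theorem)}\\
Suppose $(e,g)\ne(2,1)$. For every sufficiently large $n$ prime to $6$, the Prym variety of $p$ has a weak Fano host of dimension
$$en-(e^2+1)(g-1)+3h-4 .$$
It is a connected component of a moduli space of stable triples of class $(e,2,0,n)$ with fixed determinants.
\end{theo}

The hypothesis says precisely that $\tau\ne0$.

\subsection{Construction}\label{s4.1}

The map $T\mapsto(\det F,\det E)$ sends all the $M_t$ to one connected component $J$ of $\Pic(C)\times\Pic(D)$. Each center $Z$ maps to $J$ by the determinants of $T_1\oplus T_2$, and the flips of Proposition \ref{p3.4} are defined over $J$. By generic smoothness, we can choose $j\in J$ such that the finitely many spaces $M_t$ and $Z$ are smooth over a neighborhood of $j$. Let $X_t$ be the fiber of $M_t$ over $j$. At each wall, the spaces $X_t$ undergo a standard flip with the same ranks $a^\pm$, whose center is the possibly empty fiber $Z_j$.

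At the wall $t=0$, the map $Z\to J$ is
$$(N,N')\longmapsto\bigl(\Nm(N)\otimes\det p_*\cO_D,\ N\otimes N'\bigr).$$
It is surjective, and its fibers are disjoint unions of copies of $\Prym(p)$. Fix a connected component $Y\cong\Prym(p)$ of $Z_j$.

Take $t'$ and $t''$ strictly between $0$ and $\tau$, with $t'$ very close to $0$ and $t''$ very close to $\tau$. Let $X'$ be the connected component of $X_{t'}$ which contains the flipping locus over $Y$. Let $X$ be the connected component of $X_{t''}$ which corresponds to $X'$ under the flips. Its dimension is $1-\chi(v,v)-g-h$, which is the number in Theorem \ref{t4.1}.

\begin{prop}\label{p4.2}
There is a fully faithful functor $D^b(Y)\to D^b(X)$.
\end{prop}
\begin{proof}
Consider a wall $t_0\ne\tau$, and let $v_i$ be that one of its two classes for which $\sigma_\tau(v_i)>0$. By \eqref{e3.1},
$$\kappa(v_i)=(4-e)\theta_\tau(v_i)>(4-e)\varepsilon x_i>-1 ,$$
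so the integer $\kappa(v_i)$ is nonnegative. Note that $\kappa(v_2)=-\kappa(v_1)$. By Proposition \ref{p3.4}, the rank $a^\pm$ on the side of $\tau$ exceeds the rank on the other side by $\kappa(v_i)$. Theorem \ref{t2.1}, applied at each wall between $t'$ and $t''$, embeds $D^b(X')$ in $D^b(X)$.

At the wall $t_0=0$ we have $v_1=(e,1,0,0)$, so $\kappa(v_1)=(4-e)\tau\ne0$. The inequality of ranks is therefore strict, and Theorem \ref{t2.1} embeds $D^b(Y)$ in $D^b(X')$.
\end{proof}

\subsection{The anticanonical class}\label{s4.2}

Let $S\to X$ be a morphism from a smooth connected projective curve, and let $\cT=(\cF,\cE)$ be the induced family. As the determinants are fixed, $c_1(\cF)$ and $c_1(\cE)$ have no K\"unneth components in $H^1\otimes H^1$. So
$$\mathrm{ch}(\cF)=\mathrm{ch}(F)\otimes1+\phi\otimes[\mathrm{pt}],\qquad\mathrm{ch}(\cE)=\mathrm{ch}(E)\otimes1+\psi\otimes[\mathrm{pt}]$$
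for even cohomology classes $\phi$ on $C$ and $\psi$ on $D$. Regarding $\phi$ and $\psi$ as Chern characters, we obtain a class $w_S\in\QQ^4$. Its coordinates are the degrees on $S$ of the four line bundles
$$\det\cF|_{\{c\}\times X},\quad\det\cE|_{\{d\}\times X},\quad\det R\Gamma(C,\cF),\quad\det R\Gamma(D,\cE),$$
where $c\in C$ and $d\in D$ are any points. Thus each linear function $\eta:\QQ^4\to\QQ$ defines a numerical $\QQ$-divisor class $\ell_\eta$ on $X$ with $\ell_\eta\cdot S=\eta(w_S)$.

\begin{lemm}\label{l4.3}
We have $-K_X\equiv\ell_\kappa$. Moreover, $\ell_\eta$ is ample for some $\eta$ with $\eta(v)=0$.
\end{lemm}
\begin{proof}
The normal bundle of $X$ in $M_{t''}$ is trivial. The relative complex $R\Hom(\cT,\cT)$ on $M_{t''}$ has cohomology $\cO$ in degree zero, the tangent bundle in degree one, and nothing else. So its determinant restricts to $K_X$. By \eqref{e2.1} and Grothendieck--Riemann--Roch, its degree on $S$ is $\chi(v,w_S)-\chi(w_S,v)=-\kappa(w_S)$.

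The degree of $\det R\Gamma(C,V(\cT)(m))$ on $S$ is a linear function of $w_S$, whose value at $v$ is the weight of this line bundle. So the second assertion follows from Theorem \ref{t2.5}.
\end{proof}

We write $\pi$ for both projections $C\times S\to C$ and $D\times S\to D$. Let $H$ be a line bundle on $S$ so positive that $R^1\pi_*$ vanishes on $\cF\otimes H$ and on $\cE\otimes H$. The triple
$$T_H=(F_H,E_H)=\bigl(\pi_*(\cF\otimes H),\ \pi_*(\cE\otimes H)\bigr)$$
has class $\chi(H)v+w_S$. Hence
\begin{equation}\label{e4.1}
\ell_\eta\cdot S=\eta(T_H)\qquad\text{whenever }\eta(v)=0 .
\end{equation}
Let $\mathcal H$ be a torsion free sheaf on $C\times S$ or $D\times S$. For sufficiently many distinct points $s_1,\dots,s_k\in S$, the restriction map
\begin{equation}\label{e4.2}
\pi_*(\mathcal H\otimes H)\lra\mathcal H_{s_1}\oplus\cdots\oplus\mathcal H_{s_k}
\end{equation}
is injective. Indeed, its kernel $\pi_*(\mathcal H\otimes H(-\sum s_i))$ is torsion free and generically zero.

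\begin{prop}\label{p4.4}
The classes $-K_X$ and $\ell_{\sigma_{t''}}$ are nef.
\end{prop}
\begin{proof}
Every $T\in X$ is $\tau$-semistable. By Lemma \ref{l3.1}(3), the integer $\kappa(T')$ is greater than $-1$ for every subtriple $T'$. So both $\eta=\kappa$ and $\eta=\sigma_{t''}$ are nonnegative on all subtriples of all points of $X$.

By \eqref{e4.2}, $T_H$ is a subtriple of $\cT_{s_1}\oplus\cdots\oplus\cT_{s_k}$. Intersecting it with the partial sums, we get a filtration whose $i$-th quotient is a subtriple of $\cT_{s_i}$. Hence $\eta(T_H)\ge0$, and we conclude by \eqref{e4.1}.
\end{proof}

\subsection{Proof of Theorem \ref{t4.1}}\label{s4.3}

In view of Propositions \ref{p4.2} and \ref{p4.4}, it remains to prove that $-K_X$ is big. Choose
$$\eta=\eta_ff+\eta_rr+\eta_xx+\eta_yy$$
with $\eta(v)=0$ and $\ell_\eta$ ample. After adding a large multiple of $\sigma_{t''}$, we may assume $\eta_x<0$. We will show that $\ell_{\kappa-\delta\eta}$ is pseudoeffective for small $\delta>0$.

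The coefficient of $x$ in $\kappa-\delta\eta$ is positive, so this function takes negative values on some subtriples. To avoid them, we repeat the argument of Proposition \ref{p4.4} with the quotient
$$G=p_*E/F$$
in place of $F$. It has rank $e$ and Euler characteristic $n$. These quotients form a flat family $\cG$ over $X$, because $u$ is injective at every point.

\medskip\noindent\emph{Step 1: an open subset.}
Let $U\subset X$ be the open set of triples which are stable for both $t=\tau\pm\frac12$ and for which $G$ is locally free. The values $\tau\pm\frac12$ lie in $I$ and are not walls. As all the flips in $I$ are isomorphisms in codimension one, the stability conditions hold on a dense open subset of $X$. A point of $X'$ in the flipping locus over $Y$ is an extension of $(p_*N,N)$ and $(0,N')$, in some order, so it has $G\cong p_*N'$. Thus $G$ is locally free at a general point of $X'$, hence at a general point of $X$. So $U$ is dense.

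For $T\in U$ we claim that
\begin{equation}\label{e4.3}
\kappa(T')\ge1\qquad\text{for every subtriple $T'$ with }r'=1 .
\end{equation}
By Lemma \ref{l3.1}(3), $\theta_{\tau\pm1/2}(T')\ge-1/25$. The slope of $\theta_t(T')$ in $t$ is $2f'/e-1$. If it is nonzero, its absolute value is at least $1/3$, and so $\theta_\tau(T')\ge1/6-1/25>0$. If it is zero, then $\theta_\tau(T')=n/2-y'$ lies in $\frac12+\ZZ$ and is at least $-1/25$, so it is again positive. Since $\kappa(T')$ is an integer, this proves \eqref{e4.3}.

\medskip\noindent\emph{Step 2: a uniform inequality.}
A \emph{subpair} of $T\in U$ is a pair of subsheaves $E'\subset E$ and $G'\subset G$ such that $p_*E'$ maps into $G'$. We give it the class
$$[E',G']=\bigl(er'-\rk G',\ r',\ y'-\chi(G'),\ y'\bigr),\qquad r'=\rk E',\quad y'=\chi(E').$$
We claim that there is a rational $\delta>0$ such that
\begin{equation}\label{e4.4}
(\kappa-\delta\eta)[E',G']\ge0
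\end{equation}
for all subpairs of all $T\in U$.

Suppose $r'=2$. Then $G'$ has finite colength $m\ge0$ in $G$, and $y'\le n$. We have
$$(\kappa-\delta\eta)[E',G']=(4-e+\delta\eta_x+\delta\eta_y)(n-y')-\delta\eta_xm,$$
which is nonnegative for small $\delta$.

Suppose $r'\le1$ and $(E',G')\ne(0,0)$. Then $\kappa[E',G']\ge1$. Indeed, if $r'=0$, then $E'=0$, and $G'$ has positive rank because $G$ is locally free. So $\kappa[E',G']=(n-2e\gamma)\rk G'\ge1$. If $r'=1$, then $e-\rk G'\le\rk(F\cap p_*E')$. As $\kappa$ is decreasing in $f$ and independent of $x$, we get $\kappa[E',G']\ge\kappa(F\cap p_*E',E')\ge1$ from \eqref{e4.3}.

Moreover, $y'\le8n$, and $\kappa[E',G']+(4-e)y'$ takes only finitely many values. Hence there is a constant $c_1>0$, independent of $T$ and of the subpair, with
$$\kappa[E',G']\ge c_1(1+|y'|).$$
On the other hand, $\chi(G')\le h^0(G)$, and $h^0(G)$ is bounded on $U$. Since $\eta_x<0$, there is a constant $c_2>0$ with
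$$\eta[E',G']\le c_2(1+|y'|).$$
This proves \eqref{e4.4} for all sufficiently small $\delta$.

\medskip\noindent\emph{Step 3: curves meeting $U$.}
Let $S\to X$ be the normalization of an irreducible curve which meets $U$. The sheaf $\cG$ on $C\times S$ is flat over $S$ and locally free outside finitely many fibers $C\times\{s\}$. Hence it is torsion free. With $H$ as in \S\ref{s4.2} and $G_H=\pi_*(\cG\otimes H)$, we have an exact sequence
$$0\lra F_H\lra p_*E_H\lra G_H\lra0 .$$
So the class of $T_H$ is $[E_H,G_H]$, computed by the formula of Step 2.

Choose sufficiently many points $s_1,\dots,s_k\in S$ lying over $U$. By \eqref{e4.2}, we have compatible inclusions
$$E_H\subset\bigoplus_i\cE_{s_i},\qquad G_H\subset\bigoplus_i\cG_{s_i}.$$
Intersecting both with the partial sums, we get a filtration of $(E_H,G_H)$ whose $i$-th quotient is a subpair of $\cT_{s_i}$. Classes are additive, so \eqref{e4.1} and \eqref{e4.4} give $\ell_{\kappa-\delta\eta}\cdot S\ge0$.

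By Theorem \ref{t2.2}, $\ell_{\kappa-\delta\eta}$ is pseudoeffective. Therefore $-K_X\equiv\delta\ell_\eta+\ell_{\kappa-\delta\eta}$ is big. This completes the proof of Theorem \ref{t4.1}. \qed

\section{Questions and problems}\label{s5}

The limits of the method can be read off from \eqref{e3.1}. First, $\kappa$ does not involve $x$. So $-K_X$ has degree zero on any curve along which $E$ is constant and $F$ varies by a Hecke modification at a fixed point. This is why we obtain only weak Fano hosts.

\begin{ques}\label{q5.1}
Is a general principally polarized abelian fourfold a Fano visitor?
\end{ques}

Second, the coefficient of $y$ in $\kappa$ is $e-4$, which has the sign of a stability condition only for $e\le3$. At the generic point of $C$, a triple is a representation of the species attached to the field extension $L/K$. For $e=2$ and $e=3$ this species has Dynkin type $B_2$ and $G_2$, while for $e\ge4$ it has infinite representation type \cite{DR}. Covers of higher degree therefore seem to need another idea.

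\begin{ques}\label{q5.2}
Are Prym varieties of covers of degree at least $4$ weak Fano visitors? What about a general principally polarized abelian variety of dimension at least $6$?
\end{ques}

Third, $\tau=0$ for a double cover of an elliptic curve. The Prym variety is then the center of a flop, and Theorem \ref{t2.1} does not embed its derived category.

Finally, every principally polarized abelian variety of dimension at most $5$ is the Prym variety of a double cover of possibly nodal curves \cite{Bea}. An extension to such covers would remove the word ``general'' from Corollary \ref{c1.3}.

\begin{prob}\label{p5.3}
Extend Theorem \ref{t4.1} to double covers of elliptic curves and to Beauville's double covers of nodal curves.
\end{prob}

\end{document}
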